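\documentclass[12pt]{amsart}

\usepackage{amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Kb}{\mathbb{K}_\mathfrak{b}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\en}{\mathbf{e}_n}

\title{The boundary dimension of shift radix system tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Shift radix system, rational self-affine tile, slice, Hausdorff dimension, entropy}
\subjclass[2020]{28A80, 11A63, 52C22, 37A35}

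\begin{document}

\begin{abstract}
The tiles of a shift radix system with a rational parameter are slices of a self-affine set that lives in a product of real and $\mathfrak{p}$-adic fields. In general they are not self-affine and have infinitely many shapes. Steiner and Thuswaldner proved that their boundaries are null sets. We determine the dimension of these boundaries. If the underlying polynomial is irreducible and non-degenerate of degree $n$, the boundary of every tile with inner points has box dimension $n+\log\kappa/\log\lambda$. Here $\lambda$ is the largest modulus of a root and $\kappa$ is the spectral radius of an explicit finite matrix. If all roots have the same modulus, this is also the Hausdorff dimension.

The proof shows that, under a branching condition, \emph{every} slice of a graph-directed rational self-affine set has the size predicted by averaging. The upper bound comes from an entropy formula for $\mathfrak{p}$-adic projections. The lower bound is deduced from the upper bound by an adaptive change of weights.
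\end{abstract}

\maketitle

\section{Introduction}

The boundary of an integral self-affine tile is described by a finite graph. When the expanding matrix is a similarity, the Hausdorff dimension of the boundary can be read off from the spectral radius of this graph; see Veerman~\cite{Vee}, Strichartz and Wang~\cite{SW}, and Duvall, Keesling, and Vince~\cite{DKV}. A familiar instance is the value $1.5236\ldots$ for the twin dragon.

Shift radix systems (SRS), introduced in~\cite{ABBPT}, produce a much larger family of tiles. Berth\'e, Siegel, Steiner, Surer, and Thuswaldner~\cite{BSSST} attached compact sets $\T_\rr(z)\subset\R^n$, $z\in\Z^n$, to each contractive parameter $\rr\in\R^n$. The twin dragon and the Rauzy fractal occur for special parameters. In general, however, the tiles satisfy an infinite system of set equations, and even the measure of their boundaries is hard to control; see the survey~\cite{KT}. For the rational parameters that belong to irreducible polynomials, Steiner and Thuswaldner~\cite{ST} identified the tiles with slices of a \emph{rational self-affine tile} $\mathcal{F}\subset\R^n\times\prod_\mathfrak{p}K_\mathfrak{p}$. They deduced that the tiles form a tiling and that their boundaries have measure zero.

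In the present paper we compute the dimension of these boundaries (Theorem~\ref{t:main}). The formula holds in every dimension $n\ge2$ and for each individual tile with inner points. It involves only a finite Markov chain, which rounds a linear recurrence at random. To our knowledge, the dimension was previously unknown for every non-monic polynomial covered by the theorem. For the planar tiles drawn in~\cite{ST}, it equals $1.2546\ldots$

It is easy to guess the formula, by dividing the number of cells that meet $\partial\mathcal{F}$ by the number of $\mathfrak{p}$-adic residue classes. The difficulty is that an SRS tile is one prescribed slice. The way in which its boundary splits from one scale to the next depends on the residues of integers that are repeatedly multiplied by a non-integral number and rounded. A single sequence of this kind is out of reach, as Mahler's $\frac32$-problem~\cite{Mah} illustrates. Moreover, the guess is wrong in similar situations: by Kenyon and Peres~\cite{KP}, typical slices of a self-similar set in a rational direction can be smaller than the average suggests. The solutions of Furstenberg's intersection conjecture by Shmerkin~\cite{Shm} and Wu~\cite{Wu} bound all slices of certain sets from above, but they give no lower bound for a given slice.

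We prove both bounds (Theorem~\ref{t:slices}). The upper bound rests on an entropy formula for $\mathfrak{p}$-adic projections of ergodic measures (Proposition~\ref{p:entropy}). Its model on the real line is the theorem of Jordan and Rapaport~\cite{JR}. The proof follows the scheme of Hochman~\cite{Ho1,Ho2}, in which a loss of entropy produces a convolution without entropy growth. We also use Furstenberg's magnification processes~\cite{Fur}, the link between entropy of convolutions and subgroups found by Lindenstrauss, Meiri, and Peres~\cite{LMP}, and an induction over quotients like that of Rapaport~\cite{Rap}.

What matters for us is that the formula holds relative to an arbitrary auxiliary process. The upper bound is therefore uniform over weights that change with time, and this makes it possible to turn it into a lower bound. Whenever the cells of a slice are unevenly distributed over the residue classes, we can bet on this imbalance by changing the weights. The upper bound limits the total profit, so imbalance must be rare. Arguments of this type are familiar from game-theoretic probability~\cite{SV}. Here they replace the absolute continuity of the $\mathfrak{p}$-adic projection, which we do not prove; for its real counterpart see~\cite{AC}.

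\begin{remark}
Our formula makes sense for all contractive real parameters, but we prove it only for rational ones that belong to irreducible, non-degenerate polynomials. If the roots have different moduli, we obtain the box dimension and leave the Hausdorff dimension open.
\end{remark}

\section{Basic definitions and main results}

Throughout the paper, $\alpha$ is an algebraic number of degree $n\ge2$ all of whose conjugates have modulus greater than~$1$. Its primitive minimal polynomial is
\[
A(X)=a_nX^n+\cdots+a_1X+a_0\in\Z[X],\qquad a_0>0 .
\]
We assume that $\alpha$ is \emph{non-degenerate}, i.e., no quotient of two distinct roots of $A$ is a root of unity. For $n=2$, this excludes only the cases $a_1^2\in\{0,a_0a_2,2a_0a_2,3a_0a_2\}$. We write
\[
a=a_0,\qquad b=|a_n|,\qquad \beta=\alpha^{-1},\qquad R=\Z[\beta],
\]
and $\lambda$ denotes the largest modulus of a root of~$A$. Note that $a>b$ and $\#(R/\beta^kR)=b^k$.

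\subsection*{SRS tiles and random rounding}
Let $\rr=(\frac{a_n}{a},\ldots,\frac{a_1}{a})$. For $z=(z_1,\ldots,z_n)$ put
\[
\M z=(z_2,\ldots,z_n,-\rr z),\qquad \tau(z)=(z_2,\ldots,z_n,-\lfloor\rr z\rfloor).
\]
The eigenvalues of $\M$ are the conjugates of $\beta$, and $|\det\M|=b/a$. The \emph{SRS tiles} are the Hausdorff limits
\[
\T(z)=\mathop{\mathrm{Lim}}_{k\to\infty}\M^k\tau^{-k}(z)\qquad(z\in\Z^n),
\]
where $\tau$ is regarded as a map on $\Z^n$. Some of them may be single points.

\begin{definition}
\emph{Random rounding} is the Markov chain on $\Z^n$ that moves from $x$ to $(x_2,\ldots,x_n,m)$ with probability $\max\{0,1-|m+\rr x|\}$, $m\in\Z$. Let $\mathcal{V}$ be the set of non-zero vectors that it can reach from $\pm\en$, where $\en=(0,\ldots,0,1)$. Let $\mathbf{W}$ be the matrix of transition probabilities between the pairs $\{x,-x\}\subset\mathcal{V}$. The spectral radius of $\mathbf{W}$ is denoted by~$\kappa$.
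\end{definition}

The set $\mathcal{V}$ is finite because $\M$ is contracting. The matrix $a\mathbf{W}$ is a variant of the contact matrix of \cite{GH,ST}. We can now state our main result.

\begin{theorem}\label{t:main}
If $\T(z)$ has non-empty interior, then the box dimension of its boundary exists and
\[
\dim_B\partial\T(z)=n+\frac{\log\kappa}{\log\lambda}\,.
\]
If all roots of $A$ have the same modulus, in particular if $n=2$ and $\alpha\notin\R$, then this is also the Hausdorff dimension of $\partial\T(z)$.
\end{theorem}

\subsection*{Rational self-affine tiles}
Let $K=\Q(\alpha)$, and let $\mathfrak{b}$ be the denominator ideal of~$\alpha$. Set $\Kb=\prod_{\mathfrak{p}\mid\mathfrak{b}}K_\mathfrak{p}$, and let $O\subset\Kb$ be the product of the valuation rings. We embed $K$ diagonally in $\Kb$ and in $\mathbb{K}_\alpha=\mathbb{K}_\infty\times\Kb$, where $\mathbb{K}_\infty=K\otimes\R\simeq\R^n$. Then $R\subset O$, and $\#(O/\beta O)=b$ by the proof of \cite[Lemma~3.3]{ST}.

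Let $\mathcal{D}$ be a \emph{standard digit set}, i.e., a complete residue system of $\Z[\alpha]/\alpha\Z[\alpha]$. Following~\cite{ST}, put
\[
\mathcal{F}=\bigg\{\sum_{k\ge1}d_k\beta^k:\ d_k\in\mathcal{D}\bigg\}\subset\mathbb{K}_\alpha,\qquad
\mathcal{G}(x)=(\mathcal{F}+x)\cap(\mathbb{K}_\infty\times\{0\})\quad(x\in\Z[\alpha]).
\]
The \emph{intersective tiles} $\mathcal{G}(x)$ are regarded as subsets of $\R^n$. For $\mathcal{D}=\{0,\ldots,a-1\}$, the non-empty ones are linear images of the SRS tiles. Let $\rho$ be the exponential growth rate of the number of words $d_1\cdots d_k$ for which the subtile $\sum_{j\le k}d_j\beta^j+\beta^k\mathcal{F}$ meets $\partial\mathcal{F}$. Some subtile lies in the interior of $\mathcal{F}$, so $\rho<a$. The following bound sharpens \cite[Theorem~3~(i)]{ST}.

\begin{theorem}\label{t:upper}
For every standard digit set and every $x\in\Z[\alpha]$, we have
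\[
\overline{\dim}_B\,\partial\mathcal{G}(x)\le n+\frac{\log(\max\{\rho,b\}/a)}{\log\lambda}\,.
\]
\end{theorem}

\subsection*{Slices of labelled graphs}
Both theorems are derived from a counting result. Fix an integer $\ell\ge1$ and put
\[
\gamma=\beta^\ell,\qquad q=b^\ell .
\]
Consider a finite directed multigraph whose edges $e$ carry labels $d(e)\in R$. The \emph{value} of a path $e_1\cdots e_J$ is $\sum_{j=1}^Jd(e_j)\gamma^{j-1}$. The graph is \emph{separated} if different paths with the same length and the same initial vertex have different values. A \emph{kernel} is a non-negative function $P$ on the edges whose sum over the edges leaving any given vertex is~$1$. It is \emph{diffuse} if $P\le1/q$.

\begin{theorem}\label{t:slices}
For a separated graph, the following assertions hold as $J\to\infty$.
\renewcommand{\theenumi}{\roman{enumi}}
\begin{enumerate}
\item\label{s:up}
Let $\mathcal{P}$ be a finite set of diffuse kernels. Then
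\[
\sum P_1(e_1)\cdots P_J(e_J)\le q^{-J}e^{o(J)},
\]
where the sum runs over the paths from a vertex $x$ with value in $\theta+\gamma^JO$. The bound is uniform in $x$, in $\theta\in\Kb$, and in $P_1,\ldots,P_J\in\mathcal{P}$.
\item\label{s:low}
Suppose that each vertex has at least $\Delta$ outgoing edges, among them at least two with label in any given class of $R/\gamma R$. Then the number $N_J(x,\theta)$ of paths of length $J$ from $x$ with value in $\theta+\gamma^JR$ satisfies
\[
N_J(x,\theta)\ge(\Delta/q)^Je^{-o(J)},
\]
uniformly in $x$ and in $\theta\in R$.
\end{enumerate}
\end{theorem}

\subsection*{Examples}

\begin{example}
Let $A(X)=bX^2+bX+a$ with coprime $a>b>0$, so that $\rr=(r,r)$ with $r=b/a$. The roots are non-real and non-degenerate. The set $\mathcal{V}$ consists of $\pm(0,1)$, $\pm(1,-1)$, $\pm(1,0)$, and
\[
\mathbf{W}=\begin{pmatrix}0&r&1-r\\0&0&1\\r&0&0\end{pmatrix}.
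\]
Hence, for each tile with inner points,
\[
\dim_H\partial\T(z)=2-\frac{2\log\kappa}{\log r},\qquad\text{where }\ \kappa^3=r(1-r)\kappa+r^2 .
\]
The polynomial $2X^2+2X+3$ is the planar example of~\cite{ST}. It gives $\kappa=0.8597\ldots$ and the dimension $1.2546\ldots$
\end{example}

\begin{example}
Theorem~\ref{t:slices} needs non-degeneracy. Let $\alpha^2=-\frac32$ and $\ell=2$, so that $\gamma=-\frac23$ and $q=4$. Take one vertex with four loops labelled $0,1,2,\beta$, and the uniform kernel. The $3^J$ paths that avoid the last loop have rational values, which fall into only $2^J$ classes modulo $\gamma^JO$. For some $\theta$, the sum in~(\ref{s:up}) is thus at least $(3/2)^Jq^{-J}$.
\end{example}

\section{Entropy of $\mathfrak{p}$-adic projections}\label{sec:entropy}

We write $H$ for Shannon entropy. If $\mu$ is a probability measure on $O$ and $G$ is an open subgroup of $\Kb$, then $H(\mu;G)$ is the entropy of $\mu$ with respect to the cosets of~$G$. This section is devoted to the following formula.

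\begin{proposition}\label{p:entropy}
Let $(e_k,\eta_k)_{k\in\Z}$ be an ergodic stationary process on a finite alphabet such that $(e_k)$ is a path in a separated graph. Put $\eta=(\eta_k)_{k\in\Z}$, $\Theta=\sum_{k\ge1}d(e_k)\gamma^{k-1}\in O$, and
\[
h=\lim_{m\to\infty}\frac1mH(e_1\cdots e_m\mid\eta),\qquad
t=\lim_{m\to\infty}\frac1mH(\Theta\bmod\gamma^mO\mid\eta).
\]
Then $t=\min\{h,\log q\}$.
\end{proposition}

The existence of the second limit is shown below, and $t\le\min\{h,\log q\}$ is obvious. We may assume that $b>1$.

\subsection*{Invariant subspaces}
Grouping the factors by rational primes, write $\Kb=\prod_pE_p$, where $E_p$ is a $\Q_p$-vector space. A \emph{subspace} of $\Kb$ is a product $V=\prod_pV_p$ of linear subspaces, and $\dim V=\sum_p\dim V_p$. The subspaces form a compact space on which $\gamma$ acts. For fixed $m$, the group $(V\cap O)+\gamma^mO$ is a locally constant function of~$V$.

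\begin{lemma}\label{l:zero}
Every $\gamma$-invariant probability measure on the set of subspaces has entropy zero.
\end{lemma}

\begin{proof}
Some power $\gamma^j$ equals $su$, where $u\in O^\times$ and each coordinate of $s$ is a power of the rational prime below it. Looking at Pl\"ucker coordinates, we see that $s^kV$ converges to a subspace fixed by $s$, for every~$V$. The compact group $O^\times$ preserves the closed set of such subspaces, so $\gamma^{jk}V$ approaches this set. By recurrence, the set carries every invariant measure. On it, $\gamma^j$ acts like $u$, hence equicontinuously.
\end{proof}

The next lemma is the only place where non-degeneracy is used.

\begin{lemma}\label{l:sep}
There is an integer $C\ge1$ with the following property. Let $V\ne\Kb$ be a random subspace with $\gamma$-invariant law. Then, with probability tending to $1$ as $L\to\infty$, any two different values of paths of length $L$ are incongruent modulo $V+\gamma^{CL}O$.
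\end{lemma}

\begin{proof}
We start with a fact on exponential sums. Let $u_i$, $i\in I$, be finitely many units of a finite extension $F$ of $\Q_p$ such that no $u_i/u_{i'}$, $i\ne i'$, is a root of unity. We claim that there are $c_1,C_1>0$ such that, for $0\ne(y_i)\in F^I$ and $\varepsilon>0$,
\begin{equation}\label{e:expsum}
\Big\{j\ge0:\ \Big|\sum_iy_iu_i^j\Big|\le\varepsilon\max_i|y_i|\Big\}\quad\text{has density at most }C_1\varepsilon^{c_1}.
\end{equation}
Choose $k$ so that all $u_i^k$ are close to $1$. The functions $z\mapsto\exp(z\log u_i^k)$ are then power series whose coefficients tend to~$0$. They are linearly independent since the logarithms are distinct. Consider their combinations $f$ with $\max|y_i|=1$. By compactness, the Gauss norm $\|f\|$ is bounded below and the Weierstrass degree of $f$ is bounded by some~$k'\ge1$. By the Weierstrass preparation theorem, $|f|/\|f\|$ is on $\Z_p$ the modulus of a monic polynomial of degree at most $k'$. If $|f(z)|\le\varepsilon\|f\|$ with $\varepsilon<1$, then $z$ lies within $\varepsilon^{1/k'}$ of a root of this polynomial. Applying this to each class of $j$ modulo $k$ gives~\eqref{e:expsum}.

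Now fix a subspace $V$ and a prime $p$ with $V_p\ne E_p$. Let $\sigma_i$ be the embeddings of $K$ into $\overline{\Q}_p$ for which $\gamma_i=\sigma_i(\gamma)$ has modulus less than~$1$, and let $F$ be the field generated over $\Q_p$ by their images. They extend to a basis of the $\Q_p$-linear maps $E_p\to F$. Hence some non-zero form $\sum c_i\sigma_i$ vanishes on $V_p$. Let $0\ne x\in K$ and $m\ge0$. If $\gamma^jx\in V+\gamma^{m+j}O$, then
\[
\Big|\sum_ic_i\sigma_i(x)\gamma_i^j\Big|\le\max_i|c_i|\,|\gamma_i|^{m+j}.
\]
Among the indices with $c_i\ne0$, let $I$ be the set of those with largest $|\gamma_i|$, and pick $i_0\in I$. For large $j$ the other indices are negligible, and we obtain
\[
\Big|\sum_{i\in I}c_i\sigma_i(x)(\gamma_i/\gamma_{i_0})^j\Big|\le|\gamma_{i_0}|^m\max_{i\in I}|c_i|.
\]
By non-degeneracy, \eqref{e:expsum} applies, and there are only finitely many choices of $p$, $I$, and~$i_0$.

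If $x$ is a non-zero difference of two values of paths of length $L$, then its logarithmic height is at most a constant times~$L$. Liouville's inequality gives $|\sigma_i(x)|\ge e^{-C_2L}$. Thus the set of $j$ with $x\in\gamma^{-j}V+\gamma^mO$ has upper density at most $e^{C_3L-c_3m}$, with positive constants that do not depend on $V$ and~$x$. For random $V$, invariance and Fatou's lemma give the same bound for $\PP(x\in V+\gamma^mO)$. The number of differences $x$ is at most exponential in $L$, so the lemma follows with $m=CL$.
\end{proof}

\subsection*{Extensions}
An \emph{extension} is a stationary process $(e_k,\eta_k,V_k)_{k\in\Z}$ in which $(e_k,\eta_k)$ has the given law and the $V_k=\gamma^{-k}V_0$ are subspaces. We call it $V$ for short, and we put
\[
\mathcal{E}=\sigma(\eta,V_0),\qquad X|_m=X\bmod(V_0+\gamma^mO)\quad(X\in\Kb).
\]
By Lemma~\ref{l:zero} and Pinsker's formula (see e.g.\ \cite{Gla}), conditioning on $V_0$ changes neither the entropy of $(e_k,\eta_k)$ nor that of $(\eta_k)$. Hence
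\begin{equation}\label{e:pinsker}
H(e_1\cdots e_m\mid\mathcal{E},e_{\le0})=mh=H(e_1\cdots e_m\mid\eta,e_{\le0}).
\end{equation}
This has two consequences. First, the conditional law $\mu$ of $\Theta$ given $(\eta,e_{\le0})$ is also its conditional law given $(\mathcal{E},e_{\le0})$. Second, given $\eta$, the mutual information of $e_1\cdots e_m$ and $(V_0,e_{\le0})$ is $o(m)$.

The sequence $\E H(\mu;V_0+\gamma^mO)=H(\Theta|_m\mid\mathcal{E},e_{\le0})$ is superadditive, as one sees by conditioning on the first edges. Let $t(V)$ be the limit of its quotient by~$m$. Then
\begin{equation}\label{e:tV}
H(\Theta|_m\mid\mathcal{E},e_{\le0})=t(V)m+o(m),\qquad H(\Theta|_m\mid\mathcal{E})=t(V)m+o(m).
\end{equation}
In particular, $t=t(\{0\})$ exists, and $t(V)\le t$. Put
\[
\omega(V)=\E\log[V_0+O:V_0+\gamma O],\qquad\delta(V)=\omega(V)-t(V).
\]
By stationarity, $\E\log[V_0+O:V_0+\gamma^mO]=m\,\omega(V)$, so $0\le\delta(V)\le\log q$. Note that $\delta(V)$ is an affine function of the law of the extension. We shall show that $t<h$ forces $\delta(V)=0$.

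We magnify the law of $\Theta$ around $\Theta$. For $i\ge0$, let $\mathcal{H}_i=\sigma(\mathcal{E},\Theta|_i)$. Take the conditional law of $\Theta\bmod V_0$ given $\mathcal{H}_i$, translate it by $-\Theta$, and multiply it by $\gamma^{-i}$. This gives a measure on $(V_i+O)/V_i\simeq O/(V_i\cap O)$. Let $\nu_i$ be its $(V_i\cap O)$-invariant lift to~$O$. Up to translation, $\nu_i$ is $\mathcal{H}_i$-measurable. We write $\|\cdot\|_m$ for the total variation norm on $O/\gamma^mO$.

\begin{lemma}\label{l:almost}
Suppose that $t<h$. There is $c>0$ such that, for each extension with $V_0\ne\Kb$ almost surely, and for all $m\ge1$ and $\varepsilon>0$,
\[
\liminf_{L\to\infty}\frac1{CL}\sum_{0\le i<CL}\PP\big(\|\nu_i-(\nu_i+x)\|_m\le\varepsilon\ \text{for some}\ x\in O\setminus(V_i+\gamma O)\big)\ge c.
\]
\end{lemma}

\begin{proof}
Let $N=CL$ and $\Xi=\sum_{-L<k\le0}d(e_k)\gamma^{k-1}$, and put $\mathcal{H}_i'=\sigma(\mathcal{H}_i,\Xi|_i)$. Since $\gamma^L(\Xi+\Theta)$ is a time shift of $\Theta$, we have
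\begin{equation}\label{e:shift}
H\big((\Xi+\Theta)|_i\mid\mathcal{E}\big)=H(\Theta|_{L+i}\mid\mathcal{E})\qquad(i\ge0).
\end{equation}
Compare the three entropies
\[
s_i=H(\Theta|_{i+m}\mid\mathcal{H}_i,e_{\le0}),\quad s_i'=H(\Theta|_{i+m}\mid\mathcal{H}_i),\quad s_i''=H\big((\Xi+\Theta)|_{i+m}\mid\mathcal{H}_i'\big).
\]
We have $s_i\le s_i'$ and $s_i\le s_i''\le H((\Xi+\Theta)|_{i+m}\mid\mathcal{E},(\Xi+\Theta)|_i)$. The sums of $s_i$, of $s_i'$, and of this upper bound over $0\le i<N$ telescope. By \eqref{e:tV} and~\eqref{e:shift}, each of them equals $m\,t(V)N+o(L)$. Thus $s_i'-s_i$ and $s_i''-s_i$ tend to $0$ on average over~$i$.

These differences are expected Kullback--Leibler divergences, so we can apply Pinsker's inequality. Let $\pi_i$ be the conditional law of $\Theta|_{i+m}$ given $\mathcal{H}_i$. The first difference shows that $\pi_i$ is close to the conditional law given $(\mathcal{H}_i,e_{\le0})$. The second one then shows that $\pi_i+\Xi$ is close to an $\mathcal{H}_i'$-measurable measure. Here ``close'' means that the expected total variation distance tends to $0$ on average over~$i$. Let $\Xi_i$ be a copy of $\Xi$, conditionally independent given $\mathcal{H}_i'$. As $\pi_i$ is $\mathcal{H}_i'$-measurable, $\pi_i+\Xi$ is close to $\pi_i+\Xi_i$. Choose $x_i\in O$ congruent to $\gamma^{-i}(\Xi-\Xi_i)$ modulo~$V_i$. Then $\E\|\nu_i-(\nu_i+x_i)\|_m$ tends to $0$ on average.

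It remains to bound the average of $\PP(x_i\notin V_i+\gamma O)=\PP(\Xi|_{i+1}\ne\Xi_i|_{i+1})$ from below. A path is determined by its value and its initial vertex. Lemma~\ref{l:sep}, applied to $V_{-L}$, therefore gives $H(\Xi|_N\mid\mathcal{E})=hL+o(L)$. By~\eqref{e:tV}, further conditioning on $\Theta|_N$ changes this by $o(L)$. Moreover, $H(\Xi|_0\mid\mathcal{E})\le tL+o(L)$ by~\eqref{e:shift}. Hence
\[
\sum_{0\le i<N}H(\Xi|_{i+1}\mid\mathcal{H}_i')\ge H(\Xi|_N\mid\mathcal{E},\Theta|_N,\Xi|_0)\ge(h-t)L-o(L).
\]
Given $\mathcal{H}_i'$, the variable $\Xi|_{i+1}$ takes at most $q$ values. If two independent copies of such a variable agree with probability close to~$1$, its entropy is close to~$0$. This yields a constant $c>0$ that depends only on $q$ and $(h-t)/C$.
\end{proof}

\begin{lemma}\label{l:enlarge}
In the situation of Lemma~\ref{l:almost}, there is an extension $V'$, defined jointly with $V$, such that $V_0'\supseteq V_0$, $\PP(V_0'\ne V_0)\ge c$, and $\delta(V')\ge\delta(V)$.
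\end{lemma}

\begin{proof}
The process $(e_k,\eta_k,V_k,\nu_k)$ takes values in a compact space; define $\nu_k$ arbitrarily for $k<0$. Average the laws of its first $CL$ shifts and take a weak limit point as $L\to\infty$. We get a stationary process, denoted by the same letters, in which $(e_k,\eta_k,V_k)$ has its original law. It has the following properties.
\begin{enumerate}
\item[(a)] $\nu_0$ is invariant under $V_0\cap O$. With probability at least $c$, it is also invariant under some $x\in O\setminus V_0$.
\item[(b)] $\nu_0(\gamma O)>0$, and $\nu_1$ is the normalized restriction of $\nu_0$ to $\gamma O$, multiplied by $\gamma^{-1}$.
\item[(c)] $\E H(\nu_0;\gamma^mO)=m(\log q-\delta(V))$ for all $m$.
\item[(d)] Let $G$ be a group with $\gamma^mO\subseteq G\subseteq O$ that is a translation invariant Borel function of~$\nu_0$. Then $\E H(\nu_0;G)\ge\E H(\mu;G)$.
\end{enumerate}
Indeed, the events in Lemma~\ref{l:almost} are closed and $O\setminus(V_0+\gamma O)$ is compact, which gives~(a). After multiplication by $\nu_0(\gamma O)$, the identity in~(b) is a closed condition, and it holds before the limit. Also $\PP(\nu_i(\gamma O)<\varepsilon)\le q^2\varepsilon$ for all $i\ge0$, which gives~(b). Before the limit we have $\E H(\nu_i;\gamma^mO)=m(\log q-\omega(V))+s_i'$, and this gives~(c).

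For~(d), first fix $G$. Before the limit, $\nu_i$ is, up to translation, a mixture of translates of the $i$-th time shift $\mu_i$ of $\mu$, convolved with the Haar measure of $V_i\cap O$. By concavity, $H(\nu_i;G)\ge\E(H(\mu_i;G)\mid\mathcal{H}_i)$. Therefore
\[
\E\big(\psi(\nu_i)\,(H(\nu_i;G)-H(\mu_i;G))\big)\ge0
\]
for every continuous translation invariant $\psi\ge0$. This inequality passes to the limit, because $H(\mu;G)$ is a bounded function of a process with fixed law and can be approximated in $L^1$ by continuous functions. It then extends to bounded Borel functions $\psi\ge0$ on the compact space of measures modulo translation. Summing over the finitely many possible groups, with $\psi$ an indicator function, gives~(d).

Let $\Sigma_k\subseteq O$ be the stabilizer of $\nu_k$, and let $V_k'$ be the smallest subspace containing it. Being a closed subgroup, $\Sigma_k$ is a product of $\Z_p$-modules, so it has finite index in $V_k'\cap O$. By~(b), $\gamma^{-1}(\Sigma_0\cap\gamma O)\subseteq\Sigma_1$, hence $\gamma^{-1}V_0'\subseteq V_1'$. The two dimensions have the same law, so equality holds. Thus $V'$ is an extension, and (a) gives the first two assertions.

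Let $G=(V_0'\cap O)+\gamma^mO$. Since $\nu_0$ is $\Sigma_0$-invariant,
\[
H(\nu_0;\gamma^mO)\ge H(\nu_0;G)+\log[G:\gamma^mO]-\min\big\{m\log q,\ \log[V_0'\cap O:\Sigma_0]\big\}.
\]
The expectation of the last term is $o(m)$ by dominated convergence. Taking expectations, using (c) and~(d), and letting $m\to\infty$, we obtain
\[
\log q-\delta(V)\ge t(V')+\log q-\omega(V')=\log q-\delta(V').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:entropy}]
Assume that $t<h$. Let $\delta_j$ be the supremum of $\delta(V)$ over the extensions with $\dim V_0=j$ almost surely, and $\delta_j=0$ if there are none. We prove $\delta_j=0$ by descending induction. This is trivial for $j=\dim\Kb$. For smaller $j$, take such an extension $V$ and apply Lemma~\ref{l:enlarge}. The events $\{\dim V_0'=j'\}$ are shift invariant. By ergodicity, conditioning on one of them preserves the law of $(e_k,\eta_k)$ and therefore gives an extension. As $\delta$ is affine, the induction hypothesis yields $\delta(V)\le\delta(V')\le(1-c)\delta_j$. Hence $\delta_j=0$. For $j=0$, this says that $t=\log q$.
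\end{proof}

\section{Counting paths in a slice}\label{sec:slices}

\subsection*{The upper bound}
We take the sequence of kernels as the auxiliary process~$\eta$.

\begin{proof}[Proof of Theorem~\ref{t:slices}~(\ref{s:up})]
Consider any sequence of data with $J\to\infty$, and let $q^{-J}Z>0$ be the sum in question. It suffices to find a subsequence along which $\limsup\frac1J\log Z\le0$. Normalizing the terms of the sum gives a probability measure $Q$ on paths, and
\begin{equation}\label{e:logZ}
\log Z=J\log q+H(Q)+\E_Q\sum_{j=1}^J\log P_j(e_j).
\end{equation}
Put $\eta_j=P_j$. Along a subsequence, the averages of the shifts of the law of $(e_j,\eta_j)$ converge to a stationary law. The last term of~\eqref{e:logZ}, divided by $J$, converges to $\E\log\eta_1(e_1)$.

Under $Q$, the value of $e_{i+1}\cdots e_{i+m}$ modulo $\gamma^mO$ is determined by $e_1\cdots e_i$. Hence $H(e_{i+1}\cdots e_{i+m}\mid e_1\cdots e_i)$ is at most the entropy of this block given its value modulo $\gamma^mO$. Averaging over $i$, and noting that the $\eta_j$ are not random under $Q$, we get in the limit
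\[
\limsup\frac{H(Q)}J\le\frac1m\Big(H(e_1\cdots e_m\mid\eta_1\cdots\eta_m)-H(\Theta\bmod\gamma^mO\mid\eta_1\cdots\eta_m)\Big).
\]
Decompose the limit into ergodic components and let $m\to\infty$. The first entropy rate is the integral of~$h$. By concavity, the second one is at least the integral of~$t$. Proposition~\ref{p:entropy} thus bounds $\limsup H(Q)/J$ by the integral of $\max\{h,\log q\}-\log q$.

On each component let $\chi=-\E\log\eta_1(e_1)$. We have $\chi\ge\log q$ because the kernels are diffuse. Gibbs' inequality, applied to $e_1\cdots e_m$ given $\eta$ and the initial vertex, shows that $\chi\ge h$. Hence $\limsup H(Q)/J\le\int\chi-\log q$, and the claim follows from~\eqref{e:logZ}.
\end{proof}

For a word $w=d_1\cdots d_k$ with letters in $R$, put $[w]=\sum_{j=1}^kd_j\beta^{j-1}$.

\begin{lemma}\label{l:language}
Consider an alphabet of $a$ elements of $R$ for which $w\mapsto[w]$ is injective on the words of each length. Let $\mathcal{L}$ be a language over this alphabet that is closed under taking factors and has growth rate at most $\rho$. Then the number of $w\in\mathcal{L}$ of length $k$ with $[w]\in\theta+\beta^kO$ is at most $\max\{1,\rho/b\}^ke^{o(k)}$, uniformly in $\theta\in\Kb$.
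\end{lemma}

\begin{proof}
Take the words of length $\ell$ in $\mathcal{L}$, and add further words if there are fewer than $b^\ell$. Regard these $\Delta$ words as loops with labels $[w]$ at one vertex. The uniform kernel is diffuse. By Theorem~\ref{t:slices}~(\ref{s:up}), the number in question is at most $a^\ell(\Delta/b^\ell)^{k/\ell}e^{o(k)}$. Now let $\ell\to\infty$.
\end{proof}

\subsection*{The lower bound}
Assume the hypotheses of Theorem~\ref{t:slices}~(\ref{s:low}). Let $g(x,\theta)\in[0,2]$ be a function of a vertex $x$ and a class $\theta\in R/\gamma R$ whose mean over $\theta$ is $1$ for each~$x$. Then
\begin{equation}\label{e:kernel}
P_g(e)=\frac{g(x,d(e))}{q\,N_1(x,d(e))}\qquad(e\text{ an edge leaving }x)
\end{equation}
is a kernel. It is diffuse because $N_1\ge2$. These kernels are our bets. We first use them to treat a random slice.

\begin{lemma}\label{l:typical}
If $\theta$ is uniformly distributed on $R/\gamma^JR$, then
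\[
\E\log N_J(x,\theta)\ge J\log(\Delta/q)-o(J).
\]
\end{lemma}

\begin{proof}
Let $P^\circ$ be the kernel that is uniform on the edges leaving each vertex. Let $g^\circ(y,\theta)\in[0,q]$ be $q$ times the mass it gives to the edges from $y$ with label in the class~$\theta$. The functions $g^\pm=1\pm(g^\circ-1)/q$ define diffuse kernels by~\eqref{e:kernel}, and $P^\circ$ is diffuse as well.

Write $\theta=\sum_{j=1}^J\theta_j\gamma^{j-1}$, where the $\theta_j$ are independent and uniform on a residue system of $R/\gamma R$. We choose $P_j\in\{P^\circ,P_{g^+},P_{g^-}\}$ inductively, depending on $\theta_1,\ldots,\theta_j$. Give the path $e_1\cdots e_j$ the weight $P_1(e_1)\cdots P_j(e_j)$. Let $q^{-j}Z_j$ be the total weight of the paths of length $j$ from $x$ with value in $\theta+\gamma^jR$.

Consider such a path $\pi$ of length $j-1$, with terminal vertex $y_\pi$. An edge $e$ from $y_\pi$ extends it to such a path of length $j$ if and only if $d(e)\equiv\theta_j+c_\pi\pmod{\gamma R}$, where $c_\pi\in R$ depends only on $\pi$ and $\theta_1,\ldots,\theta_{j-1}$. Let $\xi_j(u)$ be the weighted average of $g^\circ(y_\pi,u+c_\pi)-1$ over these paths. The function $\xi_j$ on $R/\gamma R$ has mean zero and is determined by $\theta_1,\ldots,\theta_{j-1}$. Fix $0<\varepsilon<\frac12$.
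\begin{itemize}
\item If $\max|\xi_j|\le\varepsilon$, take $P_j=P^\circ$. Then $Z_j/Z_{j-1}=1+\xi_j(\theta_j)$. The conditional expectation of its logarithm is at least $-\varepsilon^2$.
\item Otherwise take $P_j=P_{g^\pm}$, with the sign of $\xi_j(\theta_j)$. Then $Z_j/Z_{j-1}=1+|\xi_j(\theta_j)|/q$. The conditional expectation of its logarithm is at least $\varepsilon/(2q^2)$.
\end{itemize}
Let $S$ be the number of steps of the second kind. Theorem~\ref{t:slices}~(\ref{s:up}) is uniform in the kernels and in $\theta$, so it applies to every outcome. Hence
\[
-\varepsilon^2J+\frac{\varepsilon}{2q^2}\,\E S\le\E\log Z_J\le o(J),
\]
and $\E S\le2q^2\varepsilon J+o(J)$. Each path has weight at most $\Delta^{S-J}$, so $N_J(x,\theta)\ge Z_Jq^{-J}\Delta^{J-S}$. It follows that
\[
\E\log N_J(x,\theta)\ge J\big(\log(\Delta/q)-\varepsilon^2-2q^2\varepsilon\log\Delta\big)-o(J),
\]
and $\varepsilon$ was arbitrary.
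\end{proof}

A second bet, now on the unfavorable residues, passes from a random slice to all slices.

\begin{lemma}\label{l:every}
Suppose that, for each vertex $x$, the mean $h(x)$ of $\log N_1(x,\cdot)$ over $R/\gamma R$ is at least~$h_0$. Then $\log N_J(x,\theta)\ge Jh_0-o(J)$, uniformly in $x$ and~$\theta$.
\end{lemma}

\begin{proof}
Construct a random path from $x$ with value in $\theta+\gamma^JR$ by choosing each edge uniformly among those with the required residue. Let $Q$ be its law, $x_j$ the initial vertex of $e_j$, and $n_j=N_1(x_j,d(e_j))$. Then
\[
\log N_J(x,\theta)\ge H(Q)=\E_Q\sum_j\log n_j .
\]
Let $C_0=\max\log N_1$ and $0<\varepsilon<1/(2C_0)$, and put $g(y,u)=1+\varepsilon(h(y)-\log N_1(y,u))$. Theorem~\ref{t:slices}~(\ref{s:up}) for the kernel $P_g$ says that $\E_Q\prod_jg(x_j,d(e_j))\le e^{o(J)}$. Jensen's inequality and the bound $\log(1+u)\ge u-u^2$ for $|u|\le\frac12$ give
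\[
\E_Q\sum_j\big(\varepsilon(h_0-\log n_j)-\varepsilon^2C_0^2\big)\le o(J).
\]
Thus $H(Q)\ge J(h_0-\varepsilon C_0^2)-o(J)$, and $\varepsilon$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:slices}~(\ref{s:low})]
Given $\varepsilon>0$, Lemma~\ref{l:typical} provides $J_0$ such that the mean of $\log N_{J_0}(x,\cdot)$ is at least $J_0(\log(\Delta/q)-\varepsilon)$ for all~$x$. The paths of length $J_0$, labelled by their values, are the edges of a separated graph for the base $\gamma^{J_0}$. This graph again has at least two edges from each vertex in each residue class. Apply Lemma~\ref{l:every} to it, and note that $N_J(x,\theta)$ increases with~$J$.
\end{proof}

\section{Digits and random rounding}\label{sec:digits}

We now return to SRS tiles, with $\mathcal{D}=\{0,\ldots,a-1\}$. Choose a Euclidean norm on $\R^n$ for which $\M$ is normal. Then $\|\M\|<1$ and $\|\M^{-1}\|=\lambda$. Closed balls are denoted by $B(\cdot,\cdot)$. Put $\varrho_0=|\en|/(1-\|\M\|)$, so that
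\begin{equation}\label{e:near}
|\tau^k(y)-\M^ky|\le\varrho_0\qquad(y\in\Z^n,\ k\ge0).
\end{equation}
By \cite[Section~3]{BSSST}, the tiles are non-empty compact sets that cover $\R^n$, and
\begin{equation}\label{e:tiles}
\T(z)\subseteq B(z,\varrho_0),\qquad\T(z)=\bigcup_{y\in\tau^{-k}(z)}\M^k\T(y).
\end{equation}

The \emph{digit} of $y\in\Z^n$ is $a(\rr y-\lfloor\rr y\rfloor)\in\mathcal{D}$. Its \emph{word of length $k$} is $d_1\cdots d_k$, where $d_j$ is the digit of $\tau^{k-j}(y)$. By \cite[Lemma~6.14 and the proof of Proposition~6.15]{ST}, there is a group isomorphism $\iota:\Z^n\to\Z[\alpha]\cap\beta R$ with
\begin{equation}\label{e:iota}
\iota(y)=\alpha^k\iota(\tau^ky)+\sum_{j=1}^kd_j\alpha^{k-j}.
\end{equation}
Since $\mathcal{D}$ is a standard digit set, each element of $\Z[\alpha]$ has exactly one representation $\alpha^k\xi+\sum d_j\alpha^{k-j}$ with $\xi\in\Z[\alpha]$ and $d_j\in\mathcal{D}$. In particular, $w\mapsto[w]$ is injective on $\mathcal{D}^k$. Put $\vartheta=-\alpha\iota$. This is an isomorphism from $\Z^n$ onto $\alpha\Z[\alpha]\cap R$.

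\begin{lemma}\label{l:words}
Let $z\in\Z^n$ and $w\in\mathcal{D}^k$. There is $y\in\tau^{-k}(z)$ with word $w$ if and only if $[w]\in\vartheta(z)+\beta^kR$. In this case $\vartheta(y)=\alpha^k(\vartheta(z)-[w])$. Moreover, $\vartheta(\Z^n)$ meets every class of $R/\beta^kR$.
\end{lemma}

\begin{proof}
Equation~\eqref{e:iota} is equivalent to $\vartheta(y)=\alpha^k(\vartheta(\tau^ky)-[w])$, which proves necessity. Conversely, if the congruence holds, then $\alpha^k(\vartheta(z)-[w])$ lies in $\alpha\Z[\alpha]\cap R$ and thus equals $\vartheta(y)$ for some~$y$. By uniqueness of the representation, $y$ has word $w$ and $\tau^ky=z$. Finally, $\vartheta^{-1}(\beta^kR)$ has index $b^k$ in $\Z^n$ by \cite[Lemma~6.7]{ST}.
\end{proof}

For $d\in\mathcal{D}$ and $w=d_1\cdots d_k$, define maps on $\Z^n$ by
\[
f_d(x)=(x_2,\ldots,x_n,-\lfloor\rr x+d/a\rfloor),\qquad f_w=f_{d_1}\circ\cdots\circ f_{d_k}.
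\]
If $y$ has word $w$, then
\begin{equation}\label{e:diff}
\tau^k(y+x)=\tau^k(y)+f_w(x).
\end{equation}
We have $f_w(0)=0$ and $|f_w(x)-\M^kx|\le\varrho_0$, and each $f_d$ preserves the balls $B(0,\varrho)$ with $\varrho\ge\varrho_0$. If $d$ is uniform on $\mathcal{D}$, then $x\mapsto f_d(x)$ is one step of random rounding.

The next lemma is where the tiling theorem enters. We use that $\mathcal{F}$ is the closure of its interior, and that its translates by $\Z[\alpha]$ cover $\mathbb{K}_\alpha$ and overlap in null sets \cite[Theorem~1 and Corollary~1]{ST}. The argument is that of \cite[Lemma~6.8]{ST}.

\begin{lemma}\label{l:sync}
For each finite set $X\subset\Z^n$ containing $0$, there is a word $w$ with $f_w(X)=\{0\}$.
\end{lemma}

\begin{proof}
Since $\Z[\alpha]$ is relatively dense in $\mathbb{K}_\alpha$, there are $k$ and $\xi\in\Z[\alpha]$ such that $\xi+\iota(X)$ lies in the interior of $\alpha^k\mathcal{F}$. We have $\alpha^k\mathcal{F}=\mathcal{F}+\mathcal{D}_k$, where $\mathcal{D}_k=\{\sum_{j=1}^kd_j\alpha^{k-j}:d_j\in\mathcal{D}\}$. For $\xi'\in\xi+\iota(X)$, the tile $\mathcal{F}+\xi'$ contains $\xi'$ and therefore meets $\alpha^k\mathcal{F}$ in a set of positive measure. Hence $\xi'\in\mathcal{D}_k$. Let $w$ be the word of digits of $\xi$. By Lemma~\ref{l:words}, it is the word of some $y$, and \eqref{e:iota} shows that $\tau^k$ is constant on $y+X$. Now use~\eqref{e:diff}.
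\end{proof}

\begin{lemma}\label{l:chain}
The following assertions hold.
\renewcommand{\theenumi}{\roman{enumi}}
\begin{enumerate}
\item\label{c:gen} $\mathcal{V}$ generates the group $\Z^n$.
\item\label{c:irr} Random rounding can reach $\pm\en$ from each $x\ne0$. In particular, $\mathbf{W}$ is irreducible.
\item\label{c:up} For each $x\in\Z^n$, the number of $w\in\mathcal{D}^k$ with $f_w(x)\ne0$ is $\ll(a\kappa)^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first $n$ states of a trajectory from $\en$ form a triangular matrix with ones on the antidiagonal. This gives~(\ref{c:gen}).

By Lemma~\ref{l:sync}, some trajectory leads from $x$ to~$0$. Its last non-zero state has the form $x'=(j,0,\ldots,0)$ with $0<|\rr x'|<1$. Rounding in the other direction leads from $x'$ to $\pm\en$. This gives~(\ref{c:irr}).

The words of length $k$ correspond bijectively to the cosets of $\iota^{-1}(\alpha^k\Z[\alpha])$. By~\eqref{e:diff}, the proportion $p_k(x)$ of words with $f_w(x)\ne0$ is the density of $\{y:\tau^k(y+x)\ne\tau^ky\}$. Hence $p_k(x\pm x')\le p_k(x)+p_k(x')$. For $x\in\mathcal{V}$, the number $p_k(x)$ is a row sum of $\mathbf{W}^k$, so it is $\ll\kappa^k$. Now (\ref{c:up}) follows from~(\ref{c:gen}).
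\end{proof}

\section{The dimension of the boundary}

We use the description of box dimension in terms of the volume of $\varepsilon$-neighborhoods, with $\varepsilon=\lambda^{-k}$.

\subsection*{Upper bounds}
Let $B$ be a fixed ball. Since $\|\M^{-k}\|=\lambda^k$, the $\lambda^{-k}$-neighborhood of $\M^kB$ has volume $\ll(b/a)^k$. So if, for all $k$, a set is covered by $\sigma^ke^{o(k)}$ translates of $\M^kB$, then its upper box dimension is at most
\begin{equation}\label{e:box}
n+\frac{\log(\sigma b/a)}{\log\lambda}\,.
\end{equation}
The same holds for multiplication by $\beta$ on $\mathbb{K}_\infty$, which is conjugate to~$\M$.

\begin{proof}[Proof of Theorem~\ref{t:upper}]
In this proof $\mathcal{D}$ is an arbitrary standard digit set. Choose $m$ with $\beta^m\mathcal{D}\subset R$. A point of $\partial\mathcal{G}(x)$ lies in $\partial\mathcal{F}+x$. Write it as $x+\sum d_j\beta^j$. The subtile of $d_1\cdots d_k$ meets $\partial\mathcal{F}$, and the vanishing of the $\Kb$-coordinate gives
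\[
\sum_{j=1}^k(\beta^md_j)\beta^{j-1}\in-\beta^{m-1}x+\beta^kO .
\]
If the subtile of a word lies in the interior of $\mathcal{F}$, then so does the subtile of any word containing it. The words whose subtiles meet $\partial\mathcal{F}$ are therefore closed under taking factors. By Lemma~\ref{l:language}, we may take $\sigma=\max\{1,\rho/b\}$ in~\eqref{e:box}.
\end{proof}

\begin{lemma}\label{l:cover}
The set $\partial\T(z)$ is covered by at most $\max\{1,a\kappa/b\}^ke^{o(k)}$ sets $\M^kB(y,\varrho_0)$.
\end{lemma}

\begin{proof}
Let $\mathcal{L}$ be the set of words $w$ with $f_w(x)\ne0$ for some $x\in\Z^n\cap B(0,2\varrho_0)$. This language is closed under taking factors. Its growth rate is at most $a\kappa$ by Lemma~\ref{l:chain}~(\ref{c:up}). The tiles form a locally finite covering, so a point of $\partial\T(z)$ belongs to a second tile. By~\eqref{e:tiles}, it lies in $\M^k\T(y)\cap\M^k\T(y+x)$ with $\tau^ky=z\ne\tau^k(y+x)$ and $|x|\le2\varrho_0$. The word $w$ of $y$ belongs to $\mathcal{L}$, satisfies $[w]\in\vartheta(z)+\beta^kR$, and determines~$y$. Apply Lemma~\ref{l:language}.
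\end{proof}

\subsection*{A graph of crossings}
For the lower bound, we construct a graph whose paths describe points of $\partial\T(z)$. The branching required in Theorem~\ref{t:slices}~(\ref{s:low}) comes from topology: whatever the residues are, a segment that leaves a tile must cross its boundary.

Let $U\subseteq\R^n$ be the $\M$-invariant subspace that belongs to the eigenvalues of modulus $1/\lambda$. The smallest rational subspace containing $U$ is $\M$-invariant. As $A$ is irreducible, it equals $\R^n$. Hence $U+\Gamma$ is dense in $\R^n$ for each subgroup $\Gamma$ of finite index in $\Z^n$.

Let $X=\Z^n\cap B(0,\varrho_0+2)$. By Lemma~\ref{l:sync}, there is a word $v$, of length $s$ say, with $f_v(X)=\{0\}$. Choose $y_0$ with word $v$ and put $Y=y_0+a^s\Z^n$. Since $a\M$ is an integer matrix, all elements of $Y$ have word~$v$. Thus
\begin{equation}\label{e:pure}
\tau^s\text{ is constant on }y+X\quad(y\in Y),\qquad f_v(x+X)=\{\M^sx\}\quad(x\in a^s\Z^n).
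\end{equation}
Let $m=\#\mathcal{V}$, and choose a non-zero $x_*\in a^{s+m}\Z^n$ at distance at most $1$ from~$U$. Finally, fix $\varrho\ge4\varrho_0+2|x_*|+8$ so large that the following two conditions hold.
\begin{enumerate}
\item[(A)] For each $\xi\in\R^n$, some point of $(\xi+U)\cap B(\xi,\varrho/8)$ has distance at most $1$ from~$Y$.
\item[(B)] Any two points of $\Z^n\cap B(0,\varrho/2+\varrho_0)$ can be joined within $B(0,3\varrho/4)$ by steps in~$\mathcal{V}$.
\end{enumerate}
This is possible by the density of $U+a^s\Z^n$ and compactness, and by Lemma~\ref{l:chain}~(\ref{c:gen}).

A \emph{pattern} is a function $\Pi:\Z^n\cap B(0,\varrho)\to\{0,1\}$. It is a \emph{crossing} if there are $p,p'\in B(0,\varrho/2)$ with $p'-p\in U$ such that $\Pi=1$ on $B(p,\varrho_0+1)$ and $\Pi=0$ on $B(p',\varrho_0+1)$. Every ball of radius $\varrho_0$ contains a lattice point, because the tiles cover $\R^n$. For $\chi:\Z^n\to\{0,1\}$, the pattern of $\chi$ at $y$ is $u\mapsto\chi(y+u)$.

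\begin{lemma}\label{l:crossing}
Suppose that $\chi(y)$ depends only on $\tau^s(y)$. Let $\xi'-\xi\in U$, and assume that $\chi=1$ on $Y\cap B(\xi,\varrho)$ and $\chi=0$ on $Y\cap B(\xi',\varrho)$. Then the pattern of $\chi$ is a crossing at some point within distance $\varrho$ of the segment $[\xi,\xi']$.
\end{lemma}

\begin{proof}
Subdivide the segment into pieces of length at most $\varrho/8$, and apply (A) to each division point. We obtain points $p_i\in\xi+U$ and $y_i\in Y$ with $|p_i-y_i|\le1$ and $|p_{i+1}-p_i|\le3\varrho/8$. The first $y_i$ has $\chi(y_i)=1$ and the last has $\chi(y_i)=0$. Choose $i$ with $\chi(y_i)=1$ and $\chi(y_{i+1})=0$. By~\eqref{e:pure}, the pattern at $y_i$ is a crossing, with $p=p_i-y_i$ and $p'=p_{i+1}-y_i$.
\end{proof}

Let $\ell\ge s$ be so large that $\|\M^\ell\|<1/(20\varrho)$. The vertices of our graph are the crossings. Let $\Pi$ be a crossing, $u\in\Z^n\cap B(0,\varrho-\varrho_0-1)$, and $w\in\mathcal{D}^\ell$. Then
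\[
\Pi'(u')=\Pi(u+f_w(u'))
\]
is a well-defined pattern. If it is a crossing, we draw an edge $(u,w)$ from $\Pi$ to $\Pi'$, with label $[w]-\vartheta(u)$.

By Lemma~\ref{l:words}, this label is congruent to $\vartheta(y)$ modulo $\gamma R$ if and only if there is $y'\in\tau^{-\ell}(y+u)$ with word~$w$. We call $y'$ the \emph{child} of $y$ along this edge~$e$. It determines $(u,w)$ and satisfies
\begin{equation}\label{e:child}
\vartheta(y')=\gamma^{-1}(\vartheta(y)-d(e)),\qquad|\M^\ell y'-y|\le\varrho .
\end{equation}
If $\chi$ has pattern $\Pi$ at $y$, then $\chi\circ\tau^\ell$ has pattern $\Pi'$ at $y'$, by~\eqref{e:diff}. Iterating, each path of length $J$ with value in $\vartheta(y)+\gamma^JR$ determines a \emph{descendant} of~$y$.

\begin{proposition}\label{p:graph}
There is $c>0$ such that, for all large $\ell$, one can delete edges so that the following holds. The graph is separated and satisfies the hypotheses of Theorem~\ref{t:slices}~(\ref{s:low}) with $\Delta\ge c(a\kappa)^\ell$. Descendants of a point along different paths with the same length and initial vertex are more than $6\varrho$ apart.
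\end{proposition}

\begin{proof}
Fix a crossing $\Pi$, with points $p,p'$.

We first show that each $y\in\Z^n$ has two children along edges from $\Pi$ that are more than $10\varrho$ apart. Put $\chi(y')=\Pi(\tau^\ell y'-y)$ where this is defined, and $\chi(y')=0$ elsewhere. As $n\ge2$, there is a vector $\zeta$ of length $\frac12$ orthogonal to $p'-p$. By~\eqref{e:near}, Lemma~\ref{l:crossing} applies to the segment $\M^{-\ell}(y+\zeta+[p,p'])$. It gives a point $y'$ at which $\chi$ has a crossing and for which $\M^\ell y'$ is within $\frac1{20}$ of $y+\zeta+[p,p']$. Then $|\tau^\ell y'-y|\le\varrho/2+1+\varrho_0\le\varrho-\varrho_0-1$, so $y'$ is a child of~$y$. Using $-\zeta$ gives a second child $y''$. We have $|\M^\ell(y'-y'')|\ge\frac12$, hence $|y'-y''|>10\varrho$.

Next we count all edges leaving $\Pi$. By~(B), there are $x\in\mathcal{V}$ and $u,u+x\in\Z^n\cap B(0,3\varrho/4)$ with $\Pi(u)\ne\Pi(u+x)$. Let $0\le j\le m$, and suppose that $w'\in\mathcal{D}^{\ell-s}$ satisfies
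\begin{equation}\label{e:free}
f_{w'}(\M^{s+j}x_*)=\pm x .
\end{equation}
Take the pair $(u,w'v)$ if the sign is $+$, and $(u+x,w'v)$ otherwise. By~\eqref{e:pure}, the new pattern is constant on $X$ and on $\M^jx_*+X$, with different values. Since $\M^jx_*$ is within distance $1$ of $U$, it is a crossing. Thus each solution of~\eqref{e:free} gives an edge. Starting from $\M^{s+j}x_*$, random rounding moves in $m-j$ steps to $\M^{s+m}x_*\ne0$ with probability one. From there it can reach $\pm\en$, by Lemma~\ref{l:chain}~(\ref{c:irr}). The matrix $\mathbf{W}$ is irreducible with period at most~$m$. By the Perron--Frobenius theorem, for each large $\ell$ there is therefore a $j$ for which \eqref{e:free} has $\gg(a\kappa)^\ell$ solutions.

Now fix a class of $R/\gamma R$. It contains some $\vartheta(y)$. By~\eqref{e:child}, the differences between the children of $y$ do not depend on the choice of~$y$. Among the edges from $\Pi$ with label in this class, keep a largest family whose children are more than $10\varrho$ apart from each other. This family has at least two members. It contains a proportion of these edges that is bounded below in terms of $\varrho$ and the norm only. This proves the assertion on~$\Delta$.

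By~\eqref{e:child}, a descendant $y_J$ of $y$ in generation $J$ satisfies $|\M^{\ell J}y_J-y|\le2\varrho$. At the first edge where two paths differ, the children are more than $10\varrho$ apart. Their descendants are thus more than $6\varrho$ apart. Finally, suppose that two paths of length $J$ from $\Pi$ have the same value. Choose $y$ with $\vartheta(y)$ congruent to this value modulo $\gamma^JR$. By~\eqref{e:child}, both paths give the same descendant of $y$, so they coincide.
\end{proof}

\subsection*{Proof of Theorem~\ref{t:main}}
Let $\chi_k$ be the indicator function of $\tau^{-k}(z)$. Call $y$ a \emph{node of level $k$} if the pattern of $\chi_k$ at $y$ is a crossing. Descendants of a node, along paths starting at its pattern, are again nodes.

Nodes exist. Indeed, let $y\in Y$ and $k\ge s$. By \eqref{e:tiles} and~\eqref{e:pure}, the only tile containing $\M^ky$ is $\T(\tau^ky)$. Hence $\chi_k(y)=1$ if and only if $\M^ky\in\T(z)$. Choose an inner point of $\T(z)$ and a point outside $\T(z)$ whose difference lies in~$U$. For a large $k=k_0$, Lemma~\ref{l:crossing} applies to their images under $\M^{-k_0}$.

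Let $y$ be a node of level $k$, with points $p,p'$. By~\eqref{e:tiles} and the covering property,
\[
\M^kB(y+p,1)\subseteq\T(z),\qquad\M^kB(y+p',1)\cap\T(z)=\emptyset .
\]
Every translate of $y+[p,p']$ by a vector of length at most $1$ therefore meets $\M^{-k}\partial\T(z)$. These segments are parallel to $U$, on which $\M^k$ multiplies lengths by exactly $\lambda^{-k}$. By Fubini's theorem, the $\lambda^{-k}$-neighborhood of $\partial\T(z)$ meets $\M^kB(y,\varrho)$ in a set of volume $\gg(b/a)^k$.

By Proposition~\ref{p:graph}, there are at least $2^J$ nodes of level $k_0+\ell J$ that are more than $6\varrho$ apart. Comparing with Lemma~\ref{l:cover}, we see that $a\kappa>b$. Lemma~\ref{l:cover} and~\eqref{e:box} now give
\[
\overline{\dim}_B\,\partial\T(z)\le n+\frac{\log\kappa}{\log\lambda}\,.
\]

For the converse, let $1<\sigma<a\kappa/b$, and choose $\ell$ with $c(a\kappa/b)^\ell>\sigma^\ell$. By Theorem~\ref{t:slices}~(\ref{s:low}) and Proposition~\ref{p:graph}, there is $J_0$ such that, for $J\ge J_0$, \emph{every} node has at least $\sigma^{\ell J}$ descendants in generation $J$, and these are more than $6\varrho$ apart. For $k=k_0+\ell J$, the $\lambda^{-k}$-neighborhood of $\partial\T(z)$ thus has volume $\gg(\sigma b/a)^k$. Hence the lower box dimension is at least $n+\log(\sigma b/a)/\log\lambda$. Letting $\sigma\to a\kappa/b$ proves the first assertion.

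Suppose finally that all roots have modulus $\lambda$. Then $\M$ is a similarity with ratio $1/\lambda$, and $a/b=\lambda^n$. Attach to a node $y$ of level $k$ the ball $\M^kB(y,2\varrho)$. It meets $\partial\T(z)$, and by~\eqref{e:child} it contains the balls of all descendants. Passing $J_0$ generations at a time, we obtain a Cantor set in $\partial\T(z)$. Each ball is replaced by at least $\sigma^{\ell J_0}$ balls that are smaller by the factor $\lambda^{-\ell J_0}$, with gaps larger than their radius. By the mass distribution principle, this Cantor set has Hausdorff dimension at least $\log\sigma/\log\lambda$. As $\sigma\to a\kappa/b$, this tends to $n+\log\kappa/\log\lambda$. The Hausdorff dimension never exceeds the box dimension, so the proof is complete. \qed

\end{document}
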